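\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}[1]{\mathcal{P}_{#1}}

\begin{document}

\title{Partitioning planar graphs without $4$-cycles and $k$-cycles into two graphs with bounded components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steinberg's Conjecture, although false, has led to many results on partitioning planar graphs with two forbidden cycle lengths into two sparse parts. For instance, Cho, Choi, and Park partitioned planar graphs without $4$-cycles and $5$-cycles into two forests of bounded degree. Such results typically treat one pair of lengths at a time, and they allow arbitrarily large components.

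We determine all sets of forbidden cycle lengths for which the components can be bounded. Our main theorem states that for every $k\geq3$ with $k\neq4$, each planar graph without $4$-cycles and $k$-cycles has a vertex partition into two sets that induce components of size bounded in terms of $k$ only. No bound on the maximum degree is assumed. It follows that forbidding a set $L$ of cycle lengths guarantees such a partition if and only if $L$ contains every odd length, or $L$ contains $4$ and at least one other length. For planar graphs without $4$-cycles and $5$-cycles, we show that both parts can be forests with bounded components.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and have neither loops nor parallel edges. Four colors suffice to color a planar graph properly, and by a theorem of Gr\"otzsch~\cite{Grotzsch} three suffice if there are no $3$-cycles. Steinberg conjectured in 1976 that three colors also suffice if there are no $4$-cycles and no $5$-cycles. Cohen-Addad et al.~\cite{CHKLS} found a counterexample. The conjecture nevertheless started a broad investigation of the following question: which cycle lengths must be forbidden so that a planar graph splits into few sparse parts?

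For a set $L$ of integers that are at least $3$, let $\PP{L}$ be the class of planar graphs having no cycle with length in $L$. We write $\PP{4,k}$ for $\PP{\{4,k\}}$. For graph classes $\G_1$ and $\G_2$, a graph has a {\it $(\G_1,\G_2)$-partition} if its vertices can be split into two sets that induce a member of $\G_1$ and a member of $\G_2$. Following~\cite{CCP}, we write $\Delta_d$ for the graphs and $\F_d$ for the forests of maximum degree at most $d$. We write $\OO_c$ for the graphs and $\T_c$ for the forests in which every component has at most $c$ vertices. An $(\OO_c,\OO_c)$-partition is also called a $2$-coloring with {\it clustering} $c$; see the survey by Wood~\cite{Wood}. Table~\ref{table:partition} lists some related results.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
Classes & Partitions & References\\
\hline\hline
$\PP{\{4\}}$ & $(\Delta_5,\Delta_5)$ & Choi, Liu, Oum~\cite{CLO}\\
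 & no $(\OO_c,\OO_c)$ & Section~\ref{sec:sharp}\\
\hline
$\PP{4,3}$ (girth at least $5$) & $(\OO_c,\OO_c)$ & Dvo\v{r}\'ak and Norin~\cite{DNislands}\\
\hline
 & $(\Delta_4,\Delta_4)$, $(\Delta_3,\Delta_5)$ & Sittitrai and Nakprasit~\cite{SN}\\
$\PP{4,5}$ & $(\F_3,\F_4)$ & Cho, Choi, Park~\cite{CCP}\\
 & $(\Delta_3,\Delta_3)$ & Liu and Xiao~\cite{LX}\\
 & $(\T_c,\T_c)$ & Theorem~\ref{thm:forest}\\
\hline
$\PP{4,k}$ for every $k\neq4$ & $(\OO_c,\OO_c)$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Partitions of planar graphs without $4$-cycles into two parts}\label{table:partition}
\end{center}
\end{table}

If the parts are only required to have bounded degree, then the answer to the question is known.

\begin{thm}[\cite{CLO}]\label{thm:CLO}
There is an integer $d$ such that every graph in $\PP{L}$ has a $(\Delta_d,\Delta_d)$-partition if and only if $4\in L$ or $L$ contains every odd length.
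\end{thm}

We study the stronger requirement that the components have bounded size. The closest earlier results are two theorems of Dvo\v{r}\'ak and Norin. In~\cite{DNislands}, they obtained such partitions for planar graphs whose $n$-vertex subgraphs have at most $(2-\varepsilon)n$ edges, where $\varepsilon>0$ is fixed. This covers planar graphs of girth $5$. It does not cover $\PP{4,5}$, whose members may have $2n-o(n)$ edges, nor $\PP{4,k}$ for large $k$, whose members may have more than $2n$ edges. In~\cite{DNweak}, they obtained such partitions for triangle-free planar graphs of bounded maximum degree, which solved a problem of Esperet and Joret~\cite{EJ}.

Our main result says that once $4$-cycles are forbidden, any second length is enough, however large it is.

\begin{thm}\label{thm:main}
For every $k\geq3$ with $k\neq4$, there is an integer $c$ such that every planar graph without $4$-cycles and $k$-cycles has an $(\OO_c,\OO_c)$-partition.
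\end{thm}

A second length is also necessary, so we obtain the full counterpart of Theorem~\ref{thm:CLO}.

\begin{cor}\label{cor:char}
There is an integer $c$ such that every graph in $\PP{L}$ has an $(\OO_c,\OO_c)$-partition if and only if $L$ contains $4$ and at least one other length, or $L$ contains every odd length.
\end{cor}

For the class in Steinberg's Conjecture, we can require in addition that both parts are forests. Thus ``bounded degree'' in the theorem of Cho, Choi, and Park can be replaced by ``bounded components''.

\begin{thm}\label{thm:forest}
There is an integer $c$ such that every planar graph without $4$-cycles and $5$-cycles has a $(\T_c,\T_c)$-partition.
\end{thm}

Our constants are large, and these results do not improve the degree bounds in Table~\ref{table:partition}.

To prove Theorem~\ref{thm:main}, we select a set $P$ of vertices, each of which will be colored differently from one designated neighbor. Deleting the corresponding edges leaves a graph of bounded degree. The price is that we do not control the colors on $P$, so we color the other vertices in a way that works for all colorings of $P$. Section~\ref{sec:main} states a lemma that provides such colorings, and then constructs $P$. The lemma is proved in Section~\ref{sec:robust}. Theorem~\ref{thm:forest} has an independent proof, given in Section~\ref{sec:forest}. Section~\ref{sec:future} lists open questions.

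We now fix some terminology. The {\it weak diameter} of a set $X\subseteq V(G)$ is the largest distance in $G$ between two vertices of $X$. The set $X$ is {\it $\delta$-small} if every component of $G[X]$ has weak diameter at most $\delta$. The {\it inside} of a cycle in the plane is the open bounded region that it encloses. Given $P\subseteq V(G)$, a cycle is {\it $P$-light}, or simply {\it light}, if at most three of its vertices are not in $P$.

\section{Proof of Theorem~\ref{thm:main}: $(\OO_c,\OO_c)$-partition}\label{sec:main}

\subsection{Robust Partitions}

By the Hex Lemma, every $2$-coloring of a large triangulated grid has a long monochromatic path. If the vertices of $P$ count as having both colors, then light cycles play the role of triangles. This suggests the following configuration.

Let $G$ be a connected plane graph, let $P\subseteq V(G)$, and let $o$ be a vertex, called the {\it root}. An {\it $n$-patch} is a triple $(B,Z,S)$ of subgraphs of $G$, where $Z\subseteq B$, both $Z$ and $S$ are connected, $o\in V(S)$, and the following hold.
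\begin{enumerate}[label=\textbf{[P\arabic*]}]
\item\label{p1} Every face of $B$ incident with a vertex at distance at most $n$ from $Z$ in $B$ is bounded by a light cycle, and the closure of this face is disjoint from $S$. These faces are called {\it tiles}.
\item\label{p2} There are $n$ paths in $G$ from $Z$ to $S$ that are pairwise disjoint outside $S$.
\end{enumerate}

The proof of the next lemma is postponed to Section~\ref{sec:robust}.

\begin{lem}\label{lem:robust}
For all positive integers $n$ and $p$, there is an integer $\delta$ with the following property. Let $G$ be a connected plane graph with a root, and let $P\subseteq V(G)$ satisfy $G[P]\in\OO_p$. If there is no $n$-patch, then $V(G)\setminus P$ has a partition $(V_1,V_2)$ such that both $V_1\cup P$ and $V_2\cup P$ are $\delta$-small.
\end{lem}

\subsection{Reduction to Bounded Degree}

Let $G\in\PP{4,k}$, and fix a plane embedding. In this subsection, {\it bounded} means bounded by a function of $k$.

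He et al.~\cite{He} proved that the edges of every planar graph without $4$-cycles can be partitioned into a forest and a graph of maximum degree at most $7$. Take such a partition, and call the second graph $G_0$; both graphs are regarded as spanning. Root each tree of the forest. Let $P_0$ be the set of vertices that are not roots, and let $\pi(x)$ be the parent of $x\in P_0$. For $P\subseteq P_0$, let
\[G_P=G-\{x\pi(x)\mid x\in P\}.\]
Note that $G_P[P]=G_0[P]$. The degree of a vertex in $G_P$ is at most $8$ plus the number of its children that are not in $P$. We shrink $P_0$ in two rounds, and we say that a vertex is {\it released} when it is removed from the set. In each round, every vertex has a bounded number of released children.

The first round is the only place where we use that $G$ has no $k$-cycles.

\begin{clm}\label{clm:round1}
Let $p=7^k$. There is a set $P_1\subseteq P_0$ such that $G_{P_1}$ has bounded maximum degree and $G_0[P_1]\in\OO_p$.
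\end{clm}
\begin{proof}
Let $\Q$ be the set of paths on $k+1$ vertices in $G_0[P_0]$. Each vertex lies on a bounded number of them. For distinct $Q,Q'\in\Q$, draw an arc from $Q$ to $Q'$ if $Q'$ meets $V(Q)\cup\pi(V(Q))$. This digraph has bounded out-degree. Hence $\Q$ can be partitioned into a bounded number of classes, none of which spans an arc.

For each class, form a bipartite graph by joining each path $Q$ of the class to the vertices in $\pi(V(Q))\setminus V(Q)$. The paths of the class are disjoint and avoid all these vertices, so this graph is a minor of $G$. Being planar and bipartite, it has an orientation with maximum out-degree at most $2$. For each path $Q$ of the class, release every $x\in V(Q)$ such that $\pi(x)$ is not an out-neighbor of $Q$. If a child of $u$ is released in this way, then either $u\in V(Q)$ or $Q$ is an out-neighbor of $u$. So each class releases at most $3(k+1)$ children of $u$. Let $P_1$ be the set of vertices in $P_0$ that no class releases. Then $G_{P_1}$ has bounded maximum degree.

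Suppose that some $Q\in\Q$ lies in $G_0[P_1]$. Then the parents of its vertices are among two vertices $u$ and $w$ not on $Q$. Two vertices at distance $2$ on $Q$ have different parents, since $G$ has no $4$-cycles. Up to exchanging $u$ and $w$, it follows that $Q$ has a subpath $x_1\cdots x_k$ with $\pi(x_i)=u$ for $i\equiv1,2\pmod4$ and $\pi(x_i)=w$ for all other $i$. Now $G$ contains the $k$-cycle
\[
\begin{cases}
ux_1\cdots x_{k-1} & \text{if } k\equiv2,3\pmod4,\\
ux_2\cdots x_k & \text{if } k\equiv1\pmod4,\\
ux_1x_2x_3wx_4\cdots x_{k-2} & \text{if } k\equiv0\pmod4 \text{ and } k\geq8,
\end{cases}
\]
which is a contradiction. Thus $G_0[P_1]$ has no path on $k+1$ vertices, so its components have at most $7^k$ vertices.
\end{proof}

The second round destroys all large patches. Let $G_1=G_{P_1}$, and set
\[\lambda=3p+3,\qquad \sigma=2p+4,\qquad n=\lambda(\sigma+3\lambda+1).\]
A cycle of $G$ is {\it short} if its length is at most $\lambda$. A short cycle $C_0$ is {\it prominent} if every short cycle whose inside contains all of $C_0$ is at distance more than $\sigma+\lambda$ from $C_0$ in $G$. Let $\C$ be a maximal family of prominent cycles with pairwise distances more than $\sigma$ in $G$. A vertex is {\it clean} if it lies on a cycle in $\C$.

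A {\it step} from a vertex $x$ is a move to a neighbor of $x$ in $G_1$ or to $\pi(x)$. Let $R$ be the set of vertices that can be reached from a clean vertex in at most two steps. Release all vertices of each component of $G_1[P_1]$ that meets $R$. Let $P_2$ be the remaining set, and let $G_2=G_{P_2}$.

Each cycle in $\C$ causes a bounded number of releases, and the parents of these released vertices are at distance at most $p+2$ from the cycle. By the choice of $\sigma$, at most one cycle in $\C$ releases children of a given vertex. Hence $G_2$ has bounded maximum degree. In the rest of this subsection, light means $P_2$-light. Every light cycle of $G_2$ is short, because $G_2[P_2]\in\OO_p$.

\begin{clm}\label{clm:clean}
Every light cycle of $G_2$ through a clean vertex is a $3$-cycle.
\end{clm}
\begin{proof}
Let $zxy$ be a path in $G_2$, where $z$ is clean. It suffices to show that none of $z,x,y$ is in $P_2$, as we may apply this in both directions along the cycle. Note that $R\cap P_2=\emptyset$. Also, if $ab\in E(G_2)$ and the move from $a$ to $b$ is not a step, then $a=\pi(b)$ and $b\in P_1\setminus P_2$.

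It follows that $z,x\notin P_2$. It also follows that $y\notin P_2$, except possibly when the move from $x$ to $y$ is a step and the move from $z$ to $x$ is not. In that case $x\in P_1\setminus P_2$ and $\pi(x)=z\neq y$, so $xy\in E(G_1)$. If $y\in P_1$, then $y$ is in the same component of $G_1[P_1]$ as $x$, so $y$ was released together with $x$.
\end{proof}

\begin{clm}\label{clm:nopatch}
Let $G'$ be a component of $G_2$, rooted at a vertex on the outer face of $G'$. Then $G'$ has no $n$-patch with respect to $P_2\cap V(G')$.
\end{clm}
\begin{proof}
Suppose that $(B,Z,S)$ is an $n$-patch. The closure of a tile avoids the root, so every tile is the inside of its boundary cycle. Let $U$ be the union of the closures of the tiles. Then $U$ is disjoint from $S$ and from the outer face of $G'$.

Consider a walk in $G$ that starts in $Z$ and has length $j\leq\sigma+3\lambda$. Whenever it leaves $B$, it enters a face of $B$, and it can return to $B$ only on the boundary of that face. Tiles are bounded by short cycles, so induction on $j$ gives the following.
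\begin{equation}\label{eq:walk}
\parbox{0.8\textwidth}{The walk lies in $U$, and each of its vertices that belongs to $B$ is at distance at most $\lambda j$ from $Z$ in $B$.}
\end{equation}

Among the short cycles of $G$ that meet $Z$, choose $C_0$ with maximal inside. Such cycles exist, since the faces of $B$ at a vertex of $Z$ are tiles. We show that $C_0$ is prominent. Otherwise, some short cycle $C$ at distance at most $\sigma+\lambda$ from $C_0$ has $C_0$ in its inside. By the choice of $C_0$, the cycle $C$ misses $Z$, so $Z$ is inside $C$. By~\eqref{eq:walk}, we have $C\subseteq U$. The union of $S$ and the outer face of $G'$ is connected, unbounded, and disjoint from $U$. Hence $S$ is outside $C$. The $n$ paths in~\ref{p2} therefore meet $C$ in distinct vertices, which contradicts $n>\lambda$.

By the maximality of $\C$, some $C_1\in\C$ is at distance at most $\sigma$ from $C_0$. Take a path in $G$ from $Z$ to $C_1$ of length at most $\sigma+\lambda$. If its last vertex is in $B$, call this vertex $y$. Otherwise, its last vertex lies in a tile whose boundary $C$ meets the path. Since $C_1$ is prominent, it is not contained in the inside of $C$, so $C_1$ meets $C$ in a vertex $y$. In both cases $y$ is clean, and by~\eqref{eq:walk} it is at distance at most $n$ from $Z$ in $B$.

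By Claim~\ref{clm:clean}, each face of $B$ at $y$ is the inside of a $3$-cycle. So an edge of $B$ at $y$ lies on two different $3$-cycles. Then $G$ has a $4$-cycle, which is a contradiction.
\end{proof}

By Claim~\ref{clm:nopatch}, we can apply Lemma~\ref{lem:robust} to each component of $G_2$. Since $G_2$ has bounded maximum degree, we obtain a partition $(V_1,V_2)$ of $V(G)\setminus P_2$ such that the components of $G_2[V_1\cup P_2]$ and $G_2[V_2\cup P_2]$ have bounded size. Color $V_i$ with $i$. Proceeding away from the roots of the forest, give each $x\in P_2$ the color not used on $\pi(x)$. No edge in $E(G)\setminus E(G_2)$ is monochromatic. So each component of color $i$ in $G$ lies in a component of $G_2[V_i\cup P_2]$. This proves Theorem~\ref{thm:main}.

\subsection{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Sufficiency follows from Theorem~\ref{thm:main} and the fact that graphs without odd cycles are bipartite. Since $\OO_c\subseteq\Delta_{c-1}$, Theorem~\ref{thm:CLO} reduces necessity to the case $L=\{4\}$.

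Given $c$, take three vertices. For each pair $u,w$ of them, add a new path $x_1\cdots x_{3c^2}$. Join $x_i$ to $u$ if $i\equiv1,2\pmod4$, and to $w$ otherwise. The resulting graph is planar. It has no $4$-cycles, since no two vertices have two common neighbors.

Suppose that it has an $(\OO_c,\OO_c)$-partition. Two of the three vertices, say $u$ and $w$, are in the same part. At most $2c-2$ vertices of their path are in this part, and the other vertices form at most $2c-1$ subpaths. Hence $3c^2\leq(2c-2)+(2c-1)c$, which is false.
\end{proof}

\section{Proofs for Robust Partitions}\label{sec:robust}

In this section we prove Lemma~\ref{lem:robust}. We begin with a converse of the Hex Lemma. For $P=\emptyset$, it is close in spirit to Quilliot's work on retracting planar graphs to cycles~\cite{Quilliot}.

Let $H$ be a plane graph whose outer face is bounded by a $4$-cycle $s\ell dr$. The four vertices are the {\it terminals}. Let $P$ be a set of non-terminal vertices. A {\it draw} is a partition $(V_1,V_2)$ of $V(H)\setminus P$ with $\ell,r\in V_1$ and $s,d\in V_2$, such that $H[V_1\cup P]$ has no $\ell$--$r$ path and $H[V_2\cup P]$ has no $s$--$d$ path.

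\begin{lem}\label{lem:hex}
If $H$ has no draw, then it has a subgraph $H_0$ that contains the outer cycle, has no draw, and has every inner face bounded by a light cycle.
\end{lem}
\begin{proof}
Let $H_0$ be a minimal subgraph that contains the outer cycle and has no draw. Let $\varphi$ be an inner face of $H_0$. Let $I$ be the incidence graph between the inner faces of $H_0$ and the vertices in $V(H_0)\setminus P$.

Suppose that $I$ has four paths from $\varphi$ to the four terminals, no two of which share a vertex of $H_0$. They may share faces. Put the vertices of the paths to $\ell$ and $r$ in $V_1$, and all other vertices not in $P$ in $V_2$. These two paths give a curve from $\ell$ to $r$ within the outer cycle that meets $H_0$ only in $V_1$. So every $s$--$d$ path meets $V_1$. Likewise, every $\ell$--$r$ path meets $V_2$. This is a draw, which is a contradiction.

By Menger's theorem, some set $X\subseteq V(H_0)\setminus P$ with $|X|\leq3$ meets all paths in $I$ from $\varphi$ to the terminals. Let $\Phi$ be the set of faces reachable from $\varphi$ in $I-X$. The edges with a face of $\Phi$ on exactly one side form a subgraph with even degrees. A curve from $\varphi$ to the outer face crosses this subgraph an odd number of times, so one of its cycles has $\varphi$ inside. A vertex of this cycle that is not in $P\cup X$ would be reachable from $\varphi$. It would then not be a terminal, and all its faces would be in $\Phi$, which is impossible. So the cycle is light.

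Choose a light cycle $C$ with $\varphi$ inside such that its inside is minimal. Suppose that some vertex or edge is inside $C$. Delete all such vertices and edges, and take a draw $(V_1,V_2)$ of the remaining graph. Choose $i$ such that $C$ has at most one vertex in $V_{3-i}$, and add the deleted vertices that are not in $P$ to $V_i$.

The vertices of $C$ in $V_i\cup P$ are connected along $C$. So a path in $V_i\cup P$ between terminals can be rerouted to avoid the inside of $C$. If a path in $V_{3-i}\cup P$ between terminals enters the inside of $C$, then it has a subpath across the inside with all internal vertices in $P$. This subpath splits $C$ into two light cycles, contrary to the choice of $C$. Hence we have a draw of $H_0$, which is a contradiction. Thus $C$ bounds $\varphi$.
\end{proof}

Now let $G$, $P$, $n$, $p$, and the root $o$ be as in Lemma~\ref{lem:robust}. We may assume that $P$ is independent. To see this, contract a spanning tree of each component of $G[P]$, and delete loops and parallel edges. An $n$-patch $(B,Z,S)$ of the new graph lifts to an $n$-patch of $G$, as follows. In $B$ and $Z$, replace each contracted vertex by a minimal nonempty subtree containing the ends of its edges in $B$. Replace $S$ by its preimage, and route the paths in~\ref{p2} through the trees. Each tile is still bounded by a cycle with the same vertices outside $P$. Conversely, a partition as in Lemma~\ref{lem:robust} for the new graph lifts to one for $G$, with $\delta$ replaced by $p(\delta+1)$.

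So let $P$ be independent. In the rest of this section, {\it bounded} means bounded by a function of $n$, and {\it small} means $\delta$-small for a bounded $\delta$. An {\it $a$-component} of a set $Y\subseteq V(G)$ is a component of the graph on $Y$ that joins two vertices when their distance in $G$ is at most $a$. We use two elementary facts.
\begin{enumerate}[label=\textbf{[F\arabic*]}]
\item\label{f1} A connected subgraph covered by $j$ sets of weak diameter at most $\delta$ has weak diameter less than $j(\delta+1)$.
\item\label{f2} If $X$ is $\delta$-small and every $(\delta+2)$-component of $Y$ has weak diameter at most $\delta'$, then $X\cup Y$ is $(\delta'+2\delta+2)$-small.
\end{enumerate}
For~\ref{f2}, note that successive vertices of $Y$ on a path in $G[X\cup Y]$ are at distance at most $\delta+2$.

Let $f(v)$ be the distance from $o$ to $v$, and fix a breadth-first search tree rooted at $o$. Let $t=2n+14$. We first surround a single component that lies far from the root.

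\begin{lem}\label{lem:one}
Let $m\geq t+8$, let $D$ be the vertex set of a component of $G[\{v\mid f(v)\geq m\}]$, and let $h(v)$ be the distance from $v$ to $D$. There is a set $W\subseteq V(G)\setminus P$ such that the following hold:
\begin{itemize}
\item[\rm(i)] Every $v\in W$ satisfies $1\leq h(v)\leq t+7$.
\item[\rm(ii)] Every path from $D$ to a vertex $v$ with $h(v)\geq t+8$ meets $W$.
\item[\rm(iii)] The set $W\cup P$ is small.
\end{itemize}
\end{lem}
\begin{proof}
Let $S$ be the vertex set of the component of $G[\{v\mid h(v)>t\}]$ containing $o$, and let $J=G-D-S$. If $h(v)=1$, then $f(v)=m-1$, and the $i$-th vertex on the tree path from $v$ to $o$ has $h=i$. The first $t$ vertices of this path form a {\it spoke}, and the others are in $S$.

Let $\Q$ be a maximal family of spokes with pairwise distances at least $3$ in $J$. A shortest path from a vertex of $J$ to $D$ avoids $S$, and its last vertex outside $D$ starts a spoke. Hence:
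\begin{equation}\label{eq:cover}
\parbox{0.8\textwidth}{Every vertex of $J$ with $h\leq t+8$ is at distance at most $2t+8$ in $J$ from a member of $\Q$.}
\end{equation}

Let $M=3n+9$. If $|\Q|<2M$, then let $W$ consist of the vertices not in $P$ with $h\in\{3,4\}$. Now (ii) holds since $P$ is independent, and (iii) holds by~\eqref{eq:cover} and~\ref{f1}. So assume $|\Q|\geq2M$.

The members of $\Q$ are disjoint paths linking the connected sets $D$ and $S$, so the embedding orders them cyclically. Choose at least two of them as {\it posts}, so that between consecutive posts there are at least $M-1$ and fewer than $2M$ other members. Define
\[D^+=D\cup N_G(D\cap P),\qquad S^+=S\cup N_G(S\cap P),\]
and for each post $Q$ define
\[Q^+=\bigl(V(Q)\cup N_G(V(Q)\cap P)\bigr)\setminus(D^+\cup S^+).\]
These sets are connected and pairwise disjoint. We have $h\leq1$ on $D^+$, $h\geq t$ on $S^+$, and $h\leq t+1$ on each $Q^+$.

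Contract $D^+$ to a vertex $d$, contract $S^+$ to a vertex $s$, and contract each $Q^+$ to a vertex. The posts give $s$--$d$ paths of length $2$. Delete loops and parallel edges, keeping the edges of these paths. The paths divide the sphere into {\it sectors}, each bounded by a $4$-cycle $s\ell dr$. Let $F$ be the set of vertices of $J$ with $h\geq t+4$.

\begin{clm}\label{clm:draw}
Let $H$ be the graph in a closed sector, and let $P'$ be the set of its non-terminal vertices in $P\cup F$. Then $H$ has a draw with respect to $P'$.
\end{clm}
\begin{proof}
Suppose not, and let $H_0$ be given by Lemma~\ref{lem:hex}. Let $V_1$ consist of $\ell$, $r$, and the non-terminal vertices of $H_0-P'$ with $h\in\{n+7,n+8\}$. Since $P$ is independent, $V_1$ meets every $s$--$d$ path in $H_0$. As $H_0$ has no draw, there is an $\ell$--$r$ path $T$ in $H_0[V_1\cup P']$.

The first vertex of $F$ on $T$ would come at most two steps after a vertex of $V_1$, and so it would have $h\leq t+3$. Thus $T$ avoids $F$. The members of $\Q$ between the two posts give at least $3n+8$ internally disjoint $s$--$d$ paths in $H-\{\ell,r\}$, and $T$ meets all of them. In particular, $T$ has at least two internal vertices. Each of them is in $V_1$ or adjacent to an internal vertex in $V_1$, so it satisfies $n+6\leq h\leq n+9$.

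Number these spokes in order, starting next to $\ell$. Let $Z$ be a minimal subpath of $T$ that meets the spokes numbered $n+5$ and $2n+4$. Then $Z$ lies between these two spokes and meets $n$ spokes in total. There are at least $n+4$ further spokes on each side of $Z$. Together with the bounds on $h$, this shows that $Z$ is at distance at least $n+5$ in $H$ from the terminals and from $F$.

Let $B$ be obtained from $H_0$ by deleting the terminals and $F$, so $B$ is a subgraph of $G$. Let $x$ be at distance at most $n$ from $Z$ in $B$. Each face of $H_0$ at $x$ is bounded by a $P'$-light cycle $C$. The vertices at distance at most $4$ from $x$ on $C$ belong to $B$. Eight consecutive such vertices would include four that are not in $P'$. So $C$ has length at most $7$, and it is a $P$-light cycle of $B$. The closure of the face avoids $s$, so~\ref{p1} holds for $(B,Z,G[S])$. The $n$ spokes that meet $Z$, continued into $S$, give~\ref{p2}. We have found an $n$-patch, which is a contradiction.
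\end{proof}

Fix a draw $(V_1,V_2)$ in each sector. Let $A$ be the set of vertices of $G-P$ that lie in some $Q^+$ or in $V_1$ for some sector. Then $A$ is disjoint from $D^+\cup S^+$, and $h\leq t+3$ on $A$.

We show that $A$ meets every path from $D$ to $S$. Take a subpath from $D^+$ to $S^+$ whose interior avoids both sets. It has length more than $2$. If it contains a vertex of $Q^+\cap P$, then it also contains a neighbor of this vertex in $Q^+\setminus P$. So it meets $A$ if it meets some $Q^+$. Otherwise it is an $s$--$d$ path in a single sector, and it meets $A$ by the definition of a draw.

Let $A'$ be the set of vertices of $J-P$ with $h\in\{t+6,t+7\}$, and let $W=A\cup A'$. Then (i) holds. A path as in (ii) meets $A$ if it meets $S$, and it meets $A'$ otherwise.

To show (iii), let $K$ be a component of $G[W\cup P]$ that meets $W$. It does not meet both $A$ and $A'$, as these sets are at distance at least $3$. It avoids $D^+$ and $S^+$, since a vertex of $P$ in either set has all its neighbors in that set. If $K$ meets $A'$, then it meets no post. If $K$ meets $A$, then it meets at most one of the sets $Q^+$, since otherwise some sector has an $\ell$--$r$ path in $V_1\cup P$.

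Thus $K$ lies in one component of a graph obtained from $J$ by deleting all posts but one. By planarity, this component meets or is adjacent to at most $4M+1$ members of $\Q$. By~\eqref{eq:cover}, every vertex of $K$ is at distance at most $2t+8$ from one of them. So $K$ has bounded weak diameter by~\ref{f1}.
\end{proof}

The sets $W$ for different components may touch each other. The next lemma separates them.

\begin{lem}\label{lem:wall}
There is a bounded integer $w\geq2$ such that for every $m\geq w$, some set $A_m\subseteq V(G)\setminus P$ satisfies the following:
\begin{itemize}
\item[\rm(i)] Every $v\in A_m$ satisfies $|f(v)-m|<w$.
\item[\rm(ii)] Every path from a vertex with $f\geq m+w$ to a vertex with $f\leq m-w$ meets $A_m$.
\item[\rm(iii)] The set $A_m\cup P$ is small.
\end{itemize}
\end{lem}
\begin{proof}
Let $q=t+8$, $\rho=4q+4$, and $w=\rho+3$. A {\it port} is an edge whose ends have $f=m-1$ and $f=m$. Contracting the part of the search tree with $f<m$ to one vertex gives a cyclic order of the ports. Cut it to obtain a linear order. Order the components of $G[\{v\mid f(v)\geq m\}]$ by their first ports. For such a component $D$, let $X_D$ consist of the ends outside $D$ of its first and last ports.

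Suppose that $D'$ precedes $D$. We claim that every walk from $D$ to $D'$ meets a tree path from $X_D$ to $o$. This is clear if $D$ has only one port. Otherwise, form a cycle $C$ from the first and last ports of $D$, a path in $D$, and the tree path joining the vertices of $X_D$. All other ports of $D$ lie on one side of $C$. The first port of $D'$ lies on the other side, and hence so does $D'$. The walk leaves $D$ for the last time through a port, so it meets $C-D$ afterwards. This proves the claim.

For each $D$, let $h_D$ and $g_D$ be the distances to $D$ and to $X_D$, and let $W_D$ be given by Lemma~\ref{lem:one}. Define
\[A_D=\{v\in W_D\mid g_D(v)\geq\rho\}\cup\{v\notin P\mid h_D(v)\leq q,\ g_D(v)\in\{\rho,\rho+1\}\},\]
and let $A_m$ be the union of these sets. Then (i) holds.

A path as in (ii) starts in some $D$, at a vertex with $g_D>\rho+1$. Consider its segment up to the first vertex with $h_D=q$. This segment meets $W_D$, so it meets $A_D$ if $g_D\geq\rho$ throughout. Otherwise, it has two consecutive vertices with $g_D=\rho+1$ and $g_D=\rho$, and one of them is in $A_D$. So (ii) holds.

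The second set in the definition of $A_D$ lies in two balls of radius $\rho+1$. So $A_D\cup P$ is small by~\ref{f2}. Suppose that $D'$ precedes $D$ and that some $v\in A_D$ is at distance at most $2$ from $A_{D'}$. Then $v$ lies on a walk from $D$ to $D'$ of length at most $2q+2$. This walk meets a tree path from $X_D$ to $o$ in a vertex with $f\geq m-2q-2$, and this vertex has $g_D\leq2q+1$. So $g_D(v)\leq4q+3<\rho$, which is a contradiction. Hence the sets $A_D$ have pairwise distances at least $3$, and (iii) follows.
\end{proof}

We finish by coloring at two scales, as is usual in the study of asymptotic dimension. Bonamy et al.~\cite{BBEGLPS} proved that graphs of bounded treewidth have asymptotic dimension at most $1$. This means that for all $a$ and $\tau$ there is an integer $\delta$ such that every graph of treewidth at most $\tau$ has a $2$-coloring in which the $a$-components of each color class have weak diameter at most $\delta$.

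\begin{proof}[Proof of Lemma~\ref{lem:robust}]
For $j\geq0$, the $j$-th {\it fine slab} consists of the vertices with $10wj\leq f<10wj+8w$. The $j$-th {\it coarse slab} consists of those with $10wj+8w\leq f<10w(j+1)$.

A planar graph of radius $b$ has treewidth at most $3b+1$~\cite{RS}. By contracting the earlier layers, the same bound holds for the subgraph of $G$ induced by $b$ consecutive values of $f$. A path of length at most $a$ between vertices of a slab stays within $a$ layers of the slab. So the theorem of Bonamy et al. gives each slab a $2$-coloring whose monochromatic $a$-components in $G$ have weak diameter bounded in terms of $a$ and $w$. Call this an {\it $a$-coloring}.

Choose a bounded $\delta_1$ such that all sets $A_m\cup P$ are $\delta_1$-small. In the $j$-th fine slab, color $A_{10wj+2w}$ with $1$ and $A_{10wj+6w}$ with $2$. Color its other vertices outside $P$ according to a $(\delta_1+2)$-coloring. Let $X_i$ be the union of $P$ and the vertices of color $i$ in all fine slabs. Distinct fine slabs are at distance at least $3$. So by~\ref{f2}, both $X_1$ and $X_2$ are $\delta_2$-small for a bounded $\delta_2$.

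In each coarse slab, color the vertices outside $P$ according to a $(\delta_2+2)$-coloring. Let $V_i$ be the set of all vertices of color $i$. A path between different coarse slabs crosses a fine slab, so it meets both $V_1$ and $V_2$ by Lemma~\ref{lem:wall}~(ii). Hence each component of $G[V_i\cup P]$ meets at most one coarse slab. By~\ref{f2}, it has bounded weak diameter.
\end{proof}

\section{Proof of Theorem~\ref{thm:forest}: $(\T_c,\T_c)$-partition}\label{sec:forest}

This proof adapts two ideas of Dvo\v{r}\'ak and Norin: the enclaves of~\cite{DNislands} and the sparsifiers of~\cite{DNweak}.

An {\it enclave} in a graph $H$ is a set $X\subseteq V(H)$ such that fewer than $2|X|$ edges have an end in $X$. A {\it house} is an induced subgraph consisting of a $6$-cycle and a $3$-cycle that share an edge, such that its seven vertices and all their neighbors have degree $4$ in $H$.

Let $\varepsilon=10^{-5}$. By a theorem of Lipton and Tarjan~\cite{LT}, there is an integer $c_0\geq3$ such that every planar graph on $N\geq1$ vertices becomes a member of $\OO_{c_0}$ after deleting fewer than $\varepsilon N/2$ vertices.

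\begin{lem}\label{lem:unavoidable}
Every graph $H\in\PP{4,5}$ with at least one vertex has a house or an enclave of size at most $c_0$.
\end{lem}
\begin{proof}
We may assume that $H$ is a connected plane graph with no such enclave. Let $N=|V(H)|$ and $E=|E(H)|$. No component left by the theorem of Lipton and Tarjan is an enclave, so $E>(2-\varepsilon)N$. Also, $H$ has minimum degree at least $2$ and is not a $3$-cycle. Hence every face has length $3$ or at least $6$, and no edge lies on two $3$-faces.

An edge is {\it regular} if it lies on a $3$-face and a $6$-face. In this case the $6$-face is bounded by a cycle. Otherwise, its boundary would consist of two $3$-cycles sharing a vertex. One of them would bound the $3$-face, and the other two vertices of this $3$-cycle would form an enclave.

A vertex whose edges are all regular has even degree. Its degree is not $2$, since $6$-cycles of $H$ have no chords. So its degree is at least $4$.

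Give an edge the weight $\frac12-\frac1a-\frac1b$, where $a$ and $b$ are the lengths of the faces on its two sides. A regular edge has weight $0$, and any other edge has weight at least $\frac1{42}$. By Euler's formula, the total weight is $N-2-E/2<\varepsilon N/2$. Thus $E<2N$, and fewer than $42\varepsilon N$ vertices are incident with an edge that is not regular. Only these vertices can have degree less than $4$, so
\[\sum_{\deg(v)>4}(\deg(v)-4)<84\varepsilon N.\]

A vertex is {\it bad} if it has degree more than $4$ or is incident with an edge that is not regular. The degrees of the bad vertices sum to less than $600\varepsilon N$, and all other vertices have degree $4$. So fewer than $600\varepsilon N(1+1+3+9+27)<N$ vertices are at distance at most $4$ from a bad vertex. Take any other vertex and an edge incident with it. The two faces at this edge form a house; the subgraph is induced because $H\in\PP{4,5}$.
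\end{proof}

We color the vertices one at a time. A vertex is colored {\it safely} if at most one previously colored neighbor has its color. This is always possible when at most three of its neighbors are colored.

\begin{lem}\label{lem:extend}
Let $X$ be a minimal enclave or the vertex set of a house in a graph $H$. Every $2$-coloring of $H-X$ can be extended by coloring the vertices of $X$ safely in some order. For a minimal enclave, this can be done so that no edge between $X$ and $H-X$ is monochromatic.
\end{lem}
\begin{proof}
Let $X$ be a minimal enclave, and let $b(v)$ be the number of neighbors of $v\in X$ outside $X$. For each nonempty $Y\subseteq X$, the set $X\setminus Y$ is not an enclave, so $|E(H[Y])|+\sum_{v\in Y}b(v)<2|Y|$. Hence some $v\in Y$ satisfies $\deg_{H[Y]}(v)+2b(v)\leq3$. We can therefore order $X$ so that each $v$ has at most $3-2b(v)$ earlier neighbors in $X$. In particular, $b(v)\leq1$. If $b(v)=0$, color $v$ safely. If $b(v)=1$, give $v$ the color not used on its neighbor outside $X$, which is also safe.

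Now let $X$ be the vertex set of a house. Suppose that for some color $i$, a vertex of $X$ has two neighbors of color $i$ outside $X$. The vertices of degree $3$ in $H[X]$ do not have this property. So there is an edge $vv'$ of $H[X]$ where $v$ has it and $v'$ does not. Color $v'$ with $i$.

If there is no such color, then let $v$ have degree $3$ in $H[X]$, and let $i$ be the color of its neighbor outside $X$. The two neighbors of $v$ that have degree $2$ in $H[X]$ are not adjacent. Color both with $i$.

In either case the coloring so far is safe, $v$ has three neighbors of color $i$, and the uncolored vertices induce a connected graph. Color them in order of decreasing distance from $v$ in this graph. Each vertex other than $v$ has an uncolored neighbor at its turn, so it can be colored safely. Finally, give $v$ the color other than $i$.
\end{proof}

Let $G\in\PP{4,5}$. By Lemma~\ref{lem:unavoidable}, we can delete all vertices of $G$ by repeatedly deleting, from the current graph, a house or a minimal enclave of size at most $c_0$. Color these pieces in reverse order using Lemma~\ref{lem:extend}. Each vertex has at most one earlier colored neighbor of its own color, which we call its {\it parent}. So both colors induce forests.

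If a vertex in an enclave has a parent, then the parent is in the same enclave. When a house is deleted, each of its remaining neighbors is left with degree at most $3$. So this neighbor is not in a later house, and it is not a remaining neighbor of a later house. It follows that the parent of a vertex in a house lies in the same house or in an enclave, and that each vertex in an enclave has children in at most one house. Therefore every monochromatic tree has at most $8c_0$ vertices. This proves Theorem~\ref{thm:forest}.

\section{Future Research Directions}\label{sec:future}

We characterized the sets of cycle lengths whose exclusion gives every planar graph a partition into two graphs with bounded components. For $\PP{4,5}$ we obtained forests as well, but that proof relies on these graphs having fewer than twice as many edges as vertices. We do not know whether the two theorems have a common generalization.

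\begin{ques}
For every $k\geq3$ with $k\neq4$, is there an integer $c$ such that every graph in $\PP{4,k}$ has a $(\T_c,\T_c)$-partition?
\end{ques}

The graph in Section~\ref{sec:sharp} has $9c^2+3$ vertices, so it belongs to $\PP{4,k}$ for every larger $k$. Hence the best constant in Theorem~\ref{thm:main} grows at least like $\sqrt{k}$. Our upper bound is far larger.

\begin{ques}
Can the constant in Theorem~\ref{thm:main} be bounded by a polynomial in $k$? What is the smallest constant in Theorem~\ref{thm:forest}?
\end{ques}

The results of~\cite{DNislands,DNweak} hold for list coloring and on every surface, whereas our proof of Theorem~\ref{thm:main} uses two fixed colors and the topology of the plane.

\begin{ques}
Does Theorem~\ref{thm:main} extend to lists of size $2$, or to graphs on a fixed surface?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BBEGLPS} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, and A. Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. {\it J. Eur. Math. Soc.}, 26:3739--3791, 2024.

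\bibitem{CCP} E.-K. Cho, I. Choi, and B. Park. Partitioning planar graphs without $4$-cycles and $5$-cycles into bounded degree forests. arXiv:2003.09929.

\bibitem{CLO} I. Choi, C.-H. Liu, and S. Oum. Characterization of cycle obstruction sets for improper coloring planar graphs. {\it SIAM J. Discrete Math.}, 32:1209--1228, 2018.

\bibitem{CHKLS} V. Cohen-Addad, M. Hebdige, D. Kr\'al', Z. Li, and E. Salgado. Steinberg's Conjecture is false. {\it J. Combin. Theory Ser. B}, 122:452--456, 2017.

\bibitem{DNislands} Z. Dvo\v{r}\'ak and S. Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727.

\bibitem{DNweak} Z. Dvo\v{r}\'ak and S. Norin. Weak diameter coloring of graphs on surfaces. arXiv:2111.07147.

\bibitem{EJ} L. Esperet and G. Joret. Colouring planar graphs with three colours and no large monochromatic components. {\it Combin. Probab. Comput.}, 23:551--570, 2014.

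\bibitem{Grotzsch} H. Gr\"otzsch. Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel. {\it Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 8:109--120, 1959.

\bibitem{He} W. He, X. Hou, K.-W. Lih, J. Shao, W. Wang, and X. Zhu. Edge-partitions of planar graphs and their game coloring numbers. {\it J. Graph Theory}, 41:307--317, 2002.

\bibitem{LT} R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. {\it SIAM J. Comput.}, 9:615--627, 1980.

\bibitem{LX} Y. Liu and M. Xiao. The $(3,3)$-colorability of planar graphs without $4$-cycles and $5$-cycles. {\it Discrete Math.}, 346, 2023.

\bibitem{Quilliot} A. Quilliot. A retraction problem in graph theory. {\it Discrete Math.}, 54:61--71, 1985.

\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. III. Planar tree-width. {\it J. Combin. Theory Ser. B}, 36:49--64, 1984.

\bibitem{SN} P. Sittitrai and K. Nakprasit. Defective $2$-colorings of planar graphs without $4$-cycles and $5$-cycles. {\it Discrete Math.}, 341:2142--2150, 2018.

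\bibitem{Wood} D. R. Wood. Defective and clustered graph colouring. {\it Electron. J. Combin.}, Dynamic Survey DS23, 2018.

\end{thebibliography}

\end{document}
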